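\documentclass[11pt,reqno,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\Hc}{H_{\mathrm c}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Bethe}{Bethe}
\DeclareMathOperator{\PM}{PM}

\title[A short proof of the girth bound for the Bethe permanent]{A short proof of the optimal girth-dependent bound for the Bethe permanent}
\author{Claude}
\date{Autonomous unpublished manuscript}

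\begin{document}

\begin{abstract}
Let $g\geq4$ be even, and let $A$ be an $n\times n$ nonnegative matrix whose bipartite support graph has no cycle shorter than $g$. Then
\[
  \Bethe(A)\leq\per(A)\leq2^{2n/g}\Bethe(A).
\]
The first inequality is a theorem of Gurvits. The second, which is sharp, was conjectured by Anari and proved by Dong and Jain.

We give a short, self-contained proof of the second inequality. The girth enters through the concavity of one explicit function, which follows by grouping its terms according to their distance from a vertex. The bound then comes from revealing a random perfect matching in a random order.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The permanent of a matrix $A\in\R_{\geq0}^{n\times n}$ is
\[
  \per(A):=\sum_{\sigma}\prod_{i=1}^nA_{i,\sigma(i)},
\]
where $\sigma$ ranges over the permutations of $[n]:=\{1,\ldots,n\}$. The support graph $G_A=(L\sqcup R,E)$ has a vertex in $L$ for each row, a vertex in $R$ for each column, and an edge $e=ij$ of weight $A_e:=A_{ij}$ for each positive entry. In these terms, $\per(A)$ is the total weight of the perfect matchings of $G_A$. Exact evaluation is $\#\mathrm P$-hard~\cite{Valiant}, although there is a fully polynomial randomized approximation scheme~\cite{JSV}. This paper concerns the accuracy of a standard deterministic estimate.

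\subsection{The Bethe permanent}

For a bipartite graph $G$ with edge set $E$, let $\PM(G)$ be the polytope of all $\bs p\in\R_{\geq0}^E$ such that $\sum_{e\ni v}p_e=1$ at each vertex $v$. The Bethe permanent is given by
\begin{equation}\label{eq:bethe}
  \log\Bethe(A):=\max_{\bs p\in\PM(G_A)}
  \sum_{e\in E}\bigl(p_e\log A_e-p_e\log p_e+(1-p_e)\log(1-p_e)\bigr),
\end{equation}
with $\Bethe(A):=0$ if the polytope is empty. Here and below, logarithms are to base $e$ and $0\log0=0$. Vontobel~\cite{Vontobel} showed that the objective is concave, so the maximum can be found by convex optimization.

Building on an inequality of Schrijver~\cite{Schrijver}, Gurvits~\cite{Gurvits} showed that every nonnegative square matrix satisfies
\begin{equation}\label{eq:gurvits}
  \Bethe(A)\leq\per(A).
\end{equation}
Anari and Rezaei~\cite{AR} showed that the two sides differ by a factor of at most $2^{n/2}$. Dong and Jain~\cite{DJ} then settled a conjecture of Anari by finding the best factor for each girth.

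\begin{theorem}[{\cite[Theorem~1.3]{DJ}}]\label{thm:main}
If $g\geq4$ is even and the support graph of $A\in\R_{\geq0}^{n\times n}$ has no cycle of length less than $g$, then
\[
  \Bethe(A)\leq\per(A)\leq2^{2n/g}\Bethe(A).
\]
If $g\mid2n$, the second inequality is an equality for every $0$--$1$ matrix $A$ such that $G_A$ is a disjoint union of $g$-cycles.
\end{theorem}

\subsection{Our contribution}

We give a simpler proof of Theorem~\ref{thm:main}. The lower bound is \eqref{eq:gurvits}, which does not involve the girth and which we quote, as Dong and Jain do. The upper bound is proved from first principles, using the Cauchy--Schwarz and Jensen inequalities, the chain rule for entropy, and one-variable calculus.

The proof in \cite{DJ} has two main parts, and we replace both.
\begin{itemize}
\item To use the girth, it solves a max-flow problem at every vertex, joins the solutions into a flow on an auxiliary network, decomposes this flow into paths and cycles, and counts excursions of the resulting nonbacktracking walks. We use instead a single rearrangement of the Bethe entropy, the identity \eqref{eq:layers}.
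\item To reach the sharp constant, it runs an induction that needs a suitable vertex at each step. That vertex is found with an auxiliary functional $\Gamma$, which requires a deletion recursion, its own concavity proof, an information inequality, and a comparison between a permutation and its inverse. We use instead one application of Jensen's inequality to the Bethe entropy of a row, followed by a telescoping sum.
\end{itemize}

\subsection{Relation to previous work}

Revealing a perfect matching in a random order is the idea behind Radhakrishnan's proof of Br\'egman's theorem~\cite{Radhakrishnan}. Anari and Rezaei~\cite{AR} adapted it to weighted matchings, and evaluated \eqref{eq:bethe} at the true edge marginals, as we do.

From Dong and Jain~\cite{DJ} we take the plan of following a potential of the marginals under conditioning. Our potential $\Phi$ is a multiple of their $\Phi_0$. Their girth estimate \cite[Proposition~3.4]{DJ} is what Jensen's inequality yields from our Proposition~\ref{prop:girth}, and the two local inequalities in \cite[Lemma~4.2]{DJ} correspond to our Lemma~\ref{lem:concave}. What is new here is the concavity statement with its proof by layers, and the direct random-order argument that completes the proof.

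Two known facts are quoted without proof in \cite{DJ}, and we include short proofs of both in Section~\ref{sec:preliminaries}. One is Vontobel's concavity theorem \cite[Theorem~20]{Vontobel}. The other is the one-row inequality of Anari and Rezaei \cite[Lemma~10]{AR}, whose original proof used a computer search. The elementary argument that we give for it is due to Anari \cite[Section~5]{Anari}.

\subsection{Overview of the proof}

Write $g=2k$. We must show that the entropy of a random perfect matching exceeds the Bethe entropy of its marginals by at most $(n/k)\log2$. We reveal the partners of the rows one at a time, so that the conditional marginals form a martingale.

\medskip

\paragraph{\bf Using the girth}
Sort the edges into layers by their distance from the row being revealed. Each of the first $k$ layers gives a bound on the same quantity, namely the entropy revealed minus the expected decrease of the Bethe entropy. The bound is the expected decrease of $-\sum_e(1-p_e)\log(1-p_e)$ over that layer. The layers are disjoint, and the sum over all edges is initially at most $n$. The total excess is therefore at most $n/k$, which already gives the factor $e^{2n/g}$.

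\medskip

\paragraph{\bf Randomizing the order}
The bound from the first layer is wasteful, because it ignores the Bethe entropy that a row loses before its own turn. We show that in a random order this loss is large enough to replace $e$ by $2$.

\medskip

\paragraph{\bf Statement on AI use}
This paper was written by an AI model. No step of the proof relies on machine computation.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Entropy functionals and their concavity}

Let $\eta(x):=-x\log x$, and let $\Delta_d$ be the set of probability vectors in $\R^d$.

\begin{definition}
For a finite vector $\bs x$ with entries in $[0,1]$, let
\[
  H(\bs x):=\sum_i\eta(x_i),\qquad
  \Hc(\bs x):=\sum_i\eta(1-x_i),\qquad
  S(\bs x):=H(\bs x)-\Hc(\bs x).
\]
\end{definition}

All three functionals ignore zero entries and vanish on $0$--$1$ vectors. On probability vectors, $H$ is the Shannon entropy. On $\PM(G)$, the functional $S$ is the Bethe entropy, and the objective in \eqref{eq:bethe} is $\sum_ep_e\log A_e+S(\bs p)$. For $\bs p\in\PM(G)$ and a vertex $v$, we write $\bs p_v$ for the probability vector $(p_e)_{e\ni v}$. Every edge has exactly one endpoint in $L$, so
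\begin{equation}\label{eq:rows}
  S(\bs p)=\sum_{u\in L}S(\bs p_u),\qquad
  \Hc(\bs p)=\sum_{u\in L}\Hc(\bs p_u).
\end{equation}

\begin{lemma}\label{lem:concave}
The functional $S$ is concave on $\Delta_d$, and so is
\[
  T_a(\bs q):=\sum_{i\ne a}\eta(q_i)-\eta(1-q_a)
  \qquad\text{for each }a\in[d].
\]
\end{lemma}

\begin{proof}
We may assume that $d\geq2$. By continuity, it is enough to check second derivatives at a point $\bs q$ with positive entries, in a direction $\bs x$ with $\sum_ix_i=0$. Put $Q:=\sum_ix_i^2/q_i$. By Cauchy--Schwarz,
\[
  \frac{x_a^2}{1-q_a}
  =\frac{\bigl(\sum_{i\ne a}x_i\bigr)^2}{\sum_{i\ne a}q_i}
  \leq\sum_{i\ne a}\frac{x_i^2}{q_i}
  =Q-\frac{x_a^2}{q_a}.
\]
Since $\eta''(x)=-1/x$, this says that the second derivative of $T_a$ is nonpositive. It also rearranges to $x_a^2/(1-q_a)\leq q_aQ$. Hence the second derivative of $S$, which is $\sum_ax_a^2/(1-q_a)-Q$, is nonpositive as well.
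\end{proof}

\subsection{The Anari--Rezaei inequality}

The constant $2$ in Theorem~\ref{thm:main} comes from the following inequality of~\cite{AR}. The proof is Anari's \cite[Section~5]{Anari}, written for a fixed ordering.

\begin{lemma}\label{lem:row}
Let $\bs q\in\Delta_d$, and put $s_t:=\sum_{i\geq t}q_i$ and $s'_t:=\sum_{i\leq t}q_i$. Then
\[
  \sum_{t=1}^dq_t\log(s_ts'_t)+2\Hc(\bs q)\leq\log2.
\]
\end{lemma}

\begin{proof}
We have $s_ts'_t=q_t+\bigl(\sum_{i<t}q_i\bigr)\bigl(\sum_{j>t}q_j\bigr)$ and $6\sum_{i<t<j}q_iq_tq_j=1-3\sum_tq_t^2+2\sum_tq_t^3$. Therefore
\[
  \sum_tq_ts_ts'_t=\frac16+\sum_t\Bigl(\frac{q_t^2}2+\frac{q_t^3}3\Bigr).
\]
By the tangent-line bound $\log y\leq2y-1-\log2$, it now suffices to show that
\[
  \sum_tf(q_t)\leq\log2+\frac13=2f(1/2),
  \qquad\text{where}\quad
  f(x):=\eta(1-x)+\frac{x^2}2+\frac{x^3}3.
\]
Here $f(0)=0$ and $f''(x)=x(1-2x)/(1-x)$. Thus $f$ is convex on $[0,1/2]$, and $f(x)/x$ is nondecreasing on $(0,1/2]$. If every $q_t$ is at most $1/2$, then $f(q_t)\leq2q_tf(1/2)$ and we are done. Otherwise some entry $m$ exceeds $1/2$. The other entries sum to $1-m$, so the same monotonicity gives $\sum_tf(q_t)\leq f(m)+f(1-m)$. This function of $m$ is symmetric about $1/2$ and has second derivative $-(1-2m)^2/(m(1-m))\leq0$, so it is at most $2f(1/2)$.
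\end{proof}

\section{Reduction to two estimates}\label{sec:reduction}

From now on, $k:=g/2$, and $G=(L\sqcup R,E)$ is a bipartite graph with $|L|=|R|=n$ and no cycle shorter than $2k$. We will prove the following entropy bound.

\begin{theorem}\label{thm:entropy}
Let $M$ be a random perfect matching of $G$ with an arbitrary law $\mu$, and let $\bs p\in\PM(G)$ be given by $p_e:=\P(e\in M)$. Then
\[
  H(\mu)\leq S(\bs p)+\frac nk\log2.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:entropy}]
The lower bound is \eqref{eq:gurvits}. For the upper bound we may assume that $\per(A)>0$. Take $G=G_A$ and $\mu(M)=\prod_{e\in M}A_e/\per(A)$. Then
\begin{align*}
  \log\per(A)=\sum_ep_e\log A_e+H(\mu)
  &\leq\sum_ep_e\log A_e+S(\bs p)+\frac nk\log2\\
  &\leq\log\Bethe(A)+\frac{2n}g\log2.
\end{align*}

Now let $A$ be a $0$--$1$ matrix for which $G_A$ consists of $2n/g$ disjoint $g$-cycles. Each cycle can be matched in two ways, so $\per(A)=2^{2n/g}$. Since $S(x,1-x)=0$, equation \eqref{eq:rows} shows that the objective in \eqref{eq:bethe} is identically zero. Hence $\Bethe(A)=1$, and equality holds.
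\end{proof}

\subsection{The two key estimates}

The first estimate concerns only the graph, and the second concerns only random bijections. They are proved in Sections~\ref{sec:girth} and~\ref{sec:permutation}. For $\bs p\in\PM(G)$, let
\[
  \Phi(\bs p):=(k-1)S(\bs p)+\Hc(\bs p).
\]

\begin{proposition}[Girth estimate]\label{prop:girth}
For each $u\in L$, the function
\[
  \Psi_u(\bs p):=\Phi(\bs p)-kH(\bs p_u)+S(\bs p_u)
\]
is concave on $\PM(G)$.
\end{proposition}

\begin{proposition}[Permutation estimate]\label{prop:permutation}
Let $X=(X_u)_{u\in L}$ be a random bijection from $L$ to $R$, and let $\prec$ be a uniformly random linear order on $L$, independent of $X$. Fix $u\in L$. Let $\bs q$ be the law of $X_u$, and let $\bs\rho_u$ be its conditional law given $\prec$ and $(X_v)_{v\prec u}$. Then
\[
  \E S(\bs\rho_u)\leq S(\bs q)-\Hc(\bs q)+\log2.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:entropy} assuming Propositions~\ref{prop:girth} and~\ref{prop:permutation}]
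Let $X_u$ be the partner of $u\in L$ in $M$. Up to zero entries, its law is $\bs p_u$. First fix an order $u_1\prec\cdots\prec u_n$ of $L$, and put
\[
  p^t_e:=\P(e\in M\mid X_{u_1},\ldots,X_{u_t}),\qquad0\leq t\leq n.
\]
Then $\bs p^0,\ldots,\bs p^n$ is a martingale in $\PM(G)$ that starts at $\bs p$ and ends at a $0$--$1$ vector.

Let $u=u_t$. The vector $\bs p^{t-1}_u$ is the conditional law $\bs\rho_u$ of $X_u$ given the earlier partners, while $\bs p^t_u$ is a $0$--$1$ vector. By Proposition~\ref{prop:girth} and Jensen's inequality,
\[
  \E\Phi(\bs p^t)=\E\Psi_u(\bs p^t)
  \leq\E\Psi_u(\bs p^{t-1})
  =\E\Phi(\bs p^{t-1})-k\,\E H(\bs\rho_u)+\E S(\bs\rho_u).
\]
We sum over $t$. Since $\Phi(\bs p^n)=0$, and $\sum_u\E H(\bs\rho_u)=H(\mu)$ by the chain rule, we obtain
\[
  kH(\mu)\leq\Phi(\bs p)+\sum_{u\in L}\E S(\bs\rho_u).
\]
Now average over all orders. Proposition~\ref{prop:permutation} and \eqref{eq:rows} give
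\[
  kH(\mu)\leq\Phi(\bs p)+S(\bs p)-\Hc(\bs p)+n\log2
  =kS(\bs p)+n\log2.\qedhere
\]
\end{proof}

\section{The girth estimate}\label{sec:girth}

We group the terms of $\Psi_u$ into concave pieces by their distance from $u$.

\begin{proof}[Proof of Proposition~\ref{prop:girth}]
Let $V_i$ be the set of vertices at distance $i$ from $u$, and let $E_i$ be the set of edges between $V_{i-1}$ and $V_i$. Since $G$ is bipartite, no edge lies inside a set $V_i$. Put
\[
  h_i:=\sum_{e\in E_i}\eta(p_e),\qquad
  c_i:=\sum_{e\in E_i}\eta(1-p_e),
\]
and let $\bs p_{>j}$ be the restriction of $\bs p$ to the edges outside $E_1\cup\cdots\cup E_j$. As $h_1=H(\bs p_u)$ and $c_1=\Hc(\bs p_u)$, we have
\[
  \Psi_u(\bs p)
  =(k-1)\bigl(S(\bs p)-h_1\bigr)+\Hc(\bs p)-c_1
  =\sum_{j=2}^k\bigl(S(\bs p)-h_1+c_j\bigr)+\Hc(\bs p_{>k}).
\]
The last term is concave because $\eta$ is. For $2\leq j\leq k$, regrouping $S(\bs p)=\sum_{i=1}^j(h_i-c_i)+S(\bs p_{>j})$ gives
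\begin{equation}\label{eq:layers}
  S(\bs p)-h_1+c_j=\sum_{i=1}^{j-1}(h_{i+1}-c_i)+S(\bs p_{>j}).
\end{equation}
It remains to check that each term on the right is concave.

Let $1\leq i\leq k-1$. Every $v\in V_i$ lies on exactly one edge $e(v)\in E_i$. Indeed, two such edges would give two different paths of length $i$ from $u$ to $v$, and hence a cycle of length at most $2i<2k$. The other edges at $v$ belong to $E_{i+1}$, and every edge of $E_i\cup E_{i+1}$ has exactly one endpoint in $V_i$. Thus
\[
  h_{i+1}-c_i=\sum_{v\in V_i}T_{e(v)}(\bs p_v),
\]
which is concave by Lemma~\ref{lem:concave}.

Finally, let $W:=L$ if $j$ is odd and $W:=R$ if $j$ is even, so that no vertex of $W$ is at distance exactly $j$ from $u$. An edge then lies outside $E_1\cup\cdots\cup E_j$ if and only if its endpoint in $W$ is at distance greater than $j$ from $u$, where infinite distance is allowed. Thus
\[
  S(\bs p_{>j})=\sum_{\substack{v\in W\\ \operatorname{dist}(u,v)>j}}S(\bs p_v),
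\]
which is also concave by Lemma~\ref{lem:concave}.
\end{proof}

\section{The permutation estimate}\label{sec:permutation}

We forget everything revealed before the turn of $u$, except for which columns are still free. This can only increase the expectation of $S$, and the resulting expectation can be computed exactly.

\begin{proof}[Proof of Proposition~\ref{prop:permutation}]
List $L$ as $u_1\prec\cdots\prec u_n$, and put $\pi(t):=X_{u_t}$. For each value of $X$, the list $\pi$ is a uniformly random ordering of $R$. Hence $\pi$ is uniform and independent of $X$. For $a\in B\subseteq R$, let $\mathcal E_{a,B}$ be the event that $\pi(t)=a$ and $\{\pi(t),\ldots,\pi(n)\}=B$ for some $t$. Its probability is
\[
  w_B:=\frac{(|B|-1)!\,(n-|B|)!}{n!},
\]
which does not depend on $a$.

Let $U:=R\setminus\{X_v:v\prec u\}$ be the set of free columns. For $a\in B$, independence gives
\[
  \P(X_u=a,\ U=B)=\P\bigl(\{X_u=a\}\cap\mathcal E_{a,B}\bigr)=q_aw_B.
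\]
Write $q(B):=\sum_{a\in B}q_a$. Since $X_u\in U$, it follows that $\P(U=B)=w_Bq(B)$. When this is positive, the law of $X_u$ given $U=B$ is $(q_a/q(B))_{a\in B}$. That law equals $\E[\bs\rho_u\mid U=B]$, because $U$ is determined by $\prec$ and $(X_v)_{v\prec u}$. By Lemma~\ref{lem:concave} and Jensen's inequality,
\begin{equation}\label{eq:forget}
  \E S(\bs\rho_u)
  \leq\E S\bigl(\E[\bs\rho_u\mid U]\bigr)
  =\sum_{B\subseteq R}\sum_{a\in B}w_B\,\phi\bigl(q_a,q(B)\bigr),
\end{equation}
where $\phi(0,0):=0$ and, for $s>0$ and $0\leq x\leq s$,
\[
  \phi(x,s):=s\,\eta(x/s)-s\,\eta(1-x/s)
  =\eta(x)+2x\log s+\eta(s)-\eta(s-x).
\]

Put $s_t:=\sum_{i\geq t}q_{\pi(i)}$ and $s'_t:=\sum_{i\leq t}q_{\pi(i)}$. Since $w_B=\P(\mathcal E_{a,B})$, the right side of \eqref{eq:forget} equals $\E\sum_{t=1}^n\phi(q_{\pi(t)},s_t)$. In this sum, the terms $\eta(s_t)-\eta(s_{t+1})$ telescope to $\eta(1)-\eta(0)=0$. Therefore
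\begin{equation}\label{eq:exact}
  \E S(\bs\rho_u)\leq H(\bs q)+2\,\E\sum_{t=1}^nq_{\pi(t)}\log s_t.
\end{equation}
Reversing $\pi$ preserves its law and exchanges suffix sums with prefix sums. Applying Lemma~\ref{lem:row} to $(q_{\pi(1)},\ldots,q_{\pi(n)})$, we conclude that
\[
  \E S(\bs\rho_u)
  \leq H(\bs q)+\E\sum_{t=1}^nq_{\pi(t)}\log(s_ts'_t)
  \leq H(\bs q)-2\Hc(\bs q)+\log2.
\]
This is the required bound, since $S=H-\Hc$.
\end{proof}

\begin{remark}
The argument also recovers the finer entropy inequality of Dong and Jain. Let $F(\bs q):=\E\sum_tq_{\pi(t)}\log s_t+\Hc(\bs q)$. The right side of \eqref{eq:exact} equals $S(\bs q)-\Hc(\bs q)+2F(\bs q)$, which is their $\Gamma(\bs q)$. Using \eqref{eq:exact} in place of Proposition~\ref{prop:permutation} in the proof of Theorem~\ref{thm:entropy} gives
\[
  H(\mu)\leq S(\bs p)+\frac4g\sum_{u\in L}F(\bs p_u).
\]
The average of this bound and the corresponding one for $R$ is \cite[Theorem~3.1]{DJ}.
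\end{remark}

\end{document}
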